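\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Forward-Private External-Memory Multimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encrypted multimap is \emph{forward private} if an update reveals nothing
about its key. Bost conjectured in 2016 that this cannot be reconciled with
keeping the values of each key close together on disk. We show that the
answer depends on how closeness is measured. If we count blocks, forward
privacy costs only a constant factor. We support updates in $O(1)$ I/Os and
searches in $O(1+n_k/B)$ I/Os, both in the worst case, in linear space. The
client keeps $O(1)$ words per key and a small number of blocks. The best
previous overhead was $\tilde O(\log\log (N/B))$. The construction adapts the
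combination of bucketed cuckoo hashing and multiqueues due to Angelino,
Goodrich, Mitzenmacher and Thaler. If we count contiguous regions, the
conjecture is true. With $W$ keys, $N$ updates and $M$ words at the client,
searches with locality $L$ and read efficiency $R$ force updates to probe
$\Omega(\log\min\{W,N/M\}/\log (2LR))$ cells, whatever the server's space. This
is tight when $N/M$ is polynomial in $W$ and $LR$ is at least polylogarithmic.
\end{abstract}

\section{Introduction}

An \emph{encrypted multimap} lets a client keep key-value pairs on a server
that it does not trust. It is the data structure behind searchable symmetric
encryption. The keys are $1,\dots,W$, the collection starts empty, and the
client may call the following operations:
\begin{itemize}
\item insert$(k,v)$: add the pair $(k,v)$.
\item remove$(k,v)$: delete the pair $(k,v)$.
\item findAll$(k)$: report every value currently paired with $k$.
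\end{itemize}
The first two are \emph{updates}, and there are at most $N$ of them in all. The
third is a \emph{search}. As is usual in this area, a removal is recorded as
an entry that the client cancels against an insertion when it searches. We
therefore write $n_k$ for the number of updates made so far to key $k$.

The server follows the protocol but observes every access to its memory. We
call a multimap \emph{private} if an efficient simulator can imitate the
server's view from the following information alone:
\begin{itemize}
\item for an update, the fact that an update took place;
\item for findAll$(k)$, the times of the earlier operations on $k$.
\end{itemize}
The real and imitated views must be indistinguishable to any efficient
adversary, even one that chooses each operation after seeing the view so far.
The first condition gives \emph{forward privacy}~\cite{sps,bost}. The second is
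the customary leakage of a search, and it gives the second of the three
levels of backward privacy in~\cite{bmo}.

\subsection{Motivation}

An adversary who can link updates to earlier searches can recover the searched
keys by planting a few documents~\cite{zkp}, so forward privacy has become a
standard requirement. Meanwhile, the running time of a large encrypted
multimap is dominated by its memory accesses~\cite{ct}. These two concerns
conflict. A fast search needs a new value to be stored near the older values of
its key, and writing it there appears to identify the key. Bost~\cite{bost}
accordingly called locality and forward privacy ``two irreconcilable notions.''

There are two standard ways to measure a search. For solid-state drives, one
counts the blocks that it transfers, and the ratio of this number to
$\lceil n_k/B\rceil$ is the \emph{page efficiency}~\cite{tethys}. For spinning
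disks, one counts the intervals of memory that it touches, which is the
\emph{locality} $L$, and their total length divided by $n_k$, which is the
\emph{read efficiency} $R$~\cite{ct}. Without privacy, all of these measures
can be constant at constant amortized cost per update. We ask whether the same
is true with forward privacy.

\subsection{Previous Related Work}

Angelino {\it et al.}~\cite{agmt} give a multimap with optimal I/O bounds and
no privacy. They combine cuckoo hashing~\cite{pr}, with block-sized buckets
divided among independent subtables, and a \emph{multiqueue}, in which short
queues share blocks and long queues own linked lists of blocks.

For static encrypted multimaps, Cash and Tessaro~\cite{ct} prove a space lower
bound for local schemes whose reads have limited overlap, and local schemes
appear in~\cite{anss,ass,dpp,mr22}. Bossuat {\it et al.}~\cite{tethys} obtain
constant page efficiency in the static case. They hash each short list to two
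pages, split it between them by a maximum flow, and keep a stash~\cite{kmw} at
the client. Minaud and Reichle~\cite{mr22} give dynamic schemes that are not
forward private, and they leave Bost's question for future work.

The closest work is Hermes, also by Minaud and Reichle~\cite{hermes}. It is
forward private, with linear space, $O(W)$ words at the client, and page
efficiency $\tilde O(\log\log(N/B))$. Mondal {\it et al.}~\cite{mondal} obtain
forward privacy for both kinds of disk with polylogarithmic overheads. These
papers show that the conflict can be softened. They do not decide whether some
superconstant overhead must remain.

On the side of lower bounds, Bost and Fouque~\cite{bf} relate the cost of
forward privacy to the size of the client's state. Patel, Persiano and
Yeo~\cite{ppy} prove logarithmic bounds for multimaps that leak less than ours,
for example by hiding which updates a search concerns. Neither result charges
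for locality. We know of no earlier bound showing that locality raises the cost
of forward-private updates.

\subsection{Our Results}

We work in the two-level I/O model, with the client as the cache and the server
as the disk. A word holds a key, a value, an address or an operation counter,
and a block holds $B$ words. Only transfers are charged, although all of our
client's computations take polynomial time. As usual, we do not count the space
that the client needs to hold an answer. The number of operations is polynomial
in a security parameter $\lambda$, and $\kappa=\omega(\log\lambda)$ is a
statistical parameter.

Our first result, Theorem~\ref{thm:main}, is a private multimap with the bounds
in Table~\ref{tbl}. For any fixed $\delta>0$, its client uses
$O(W+\kappa B+B^{1+\delta})$ words. This is $O(W)$, as in Hermes, whenever
$W\ge\max\{\kappa B,B^{1+\delta}\}$.

\begin{table}[hbt]
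\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Scheme} & \textbf{Forward private} & \textbf{Update I/Os} &
\textbf{Page efficiency}\\
\hline
LayeredSSE~\cite{mr22} & no & $\tilde O(\log\log N)$ & $\tilde O(\log\log N)$\\
Hermes~\cite{hermes} & yes & $\tilde O(\log\log(N/B))$ & $\tilde O(\log\log(N/B))$\\
Theorem~\ref{thm:main} & yes & $O(1)$ & $O(1)$\\
\hline
\end{tabular}
\caption{\label{tbl}Dynamic encrypted multimaps that occupy $O(N/B)$ blocks.
Our bounds hold for every individual operation.}
\end{table}

Our second result, Theorem~\ref{thm:lower}, proves a quantitative form of
Bost's conjecture for locality. Suppose that $W$ and $N/M$ are both
$N^{\Omega(1)}$, where $M$ is the client's memory. Then constant locality and
read efficiency force updates to probe $\Omega(\log N)$ cells, and constant
update cost forces $LR=N^{\Omega(1)}$. Theorem~\ref{thm:upper} shows that the
trade-off is tight once $LR$ is at least polylogarithmic.

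The first result follows the design of~\cite{agmt}: shared and dedicated blocks,
bucketed cuckoo hashing in subtables, and stale items that are left for later
operations to discard. The subtables play a new role here. Each one fits in the
client's memory, so the client can redo its cuckoo assignment unobserved. This
avoids both the evictions that make cuckoo hashing leak and the online
two-choice allocation that costs a $\log\log$ factor. We take buffering on a
fixed schedule from~\cite{hermes}, packing by flows from~\cite{tethys}, and the
idea of setting a key's entries aside after a search from~\cite{fastio}. The
lower bound extends the information transfer method~\cite{pd}, as adapted to
oblivious RAM by Larsen and Nielsen~\cite{ln}, with a second charge that
accounts for writing \emph{near} old data without reading it.

We use one standard tail bound~\cite[Theorem 4.4]{mu}. If $X$ is a sum of
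independent $0$-$1$ variables and $x\ge 6\E[X]$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge x]\le 2^{-x}.
\end{equation}

\section{Cuckoo Hashing of Short Lists in Subtables}
\label{sec:cuckoo}

In this section we pack lists of at most $B$ entries into shared buckets. Fix
$\delta>0$ and let $C=3+\lceil1/\delta\rceil$. The table has $g$ subtables,
each subtable has $\nu=3\mu$ buckets, and each bucket holds $CB$ entries.

Every list chooses a subtable and then two buckets of that subtable, with all
choices uniform and independent. Its entries may be divided between the two
buckets in any way. Within each subtable we use a maximum flow to place as many
entries as possible. The entries left over, from all the subtables together,
form the \emph{stash}. The client will hold the stash, so we need it to be no
larger than one subtable, even when there are many subtables.

\begin{theorem}\label{thm:cuckoo}
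Suppose that $g\le B$ and $\mu\ge B^\delta$. Fix any lists that have at most
$B$ entries each and at most $g\mu B$ entries in all. For every $z>0$, the
stash has $zB$ or more entries with probability at most $e^{1-z}$.
\end{theorem}

\begin{proof}
Give a list of $xB$ entries the weight $x\in[0,1]$. For a set $S_i$ of buckets
in subtable $i$, let $s_i=|S_i|$, and let $X(S_i)$ be the total weight of the
lists that have both buckets in $S_i$. By the max-flow min-cut theorem,
subtable $i$ leaves over exactly $B\max_{S_i}(X(S_i)-Cs_i)$ entries. The
maximum is nonnegative because $S_i$ may be empty.

Put $\theta_i=\ln(e\nu/s_i)\ge1$ when $s_i\ge1$, and omit empty sets from the
sums and products below. If the stash has at least $zB$ entries, then the
maximizing sets satisfy
\begin{equation}\label{eq:witness}
\sum_i\theta_i\,(X(S_i)-Cs_i)\ge z .
\end{equation}

Now fix $S_1,\dots,S_g$. A list has both buckets in $S_i$ with probability
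$(s_i/\nu)^2/g$, and these events are disjoint for different $i$. The lists are
independent, their total weight is at most $g\mu$, and
$e^{\theta x}-1\le xe^\theta$ for $x\in[0,1]$. Hence
\[
\E\exp\Big(\sum_i\theta_iX(S_i)\Big)
\le\exp\Big(\mu\sum_i(s_i/\nu)^2e^{\theta_i}\Big)
=\exp\Big(\frac{e\mu}{\nu}\sum_is_i\Big)\le\prod_ie^{s_i}.
\]
Write $\phi(s)=(s/(e\nu))^s$. By Markov's inequality, \eqref{eq:witness} holds
for these sets with probability at most $e^{-z}\prod_ie^{s_i}\phi(s_i)^C$. A
subtable has at most $1/\phi(s)$ sets of size $s$, so a union bound gives
\[
e^{-z}\Big(1+\sum_{s=1}^{\nu}e^s\phi(s)^{C-1}\Big)^{g}.
\]
On $[1,\nu]$ the function $\phi$ is decreasing, so $\phi(s)\le1/\nu$. Also
$\phi(s)\le e^{-s}$. The inner sum is therefore at most
$\nu^{-(C-3)}\sum_{s\ge1}e^{-s}\le1/B\le1/g$, and the whole expression is at
most $e^{1-z}$.
\end{proof}

\section{Forward-Private Multimaps}
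\label{sec:multimap}

We now build the storage for our multimap. Let
\[
\mu=\lceil\max\{W/B,\ \kappa,\ B^\delta\}\rceil,\qquad M=\mu B,\qquad
g=\min\{B,\lceil N/M\rceil\}.
\]
We assume $N>M$, since otherwise the client can hold everything.

The client has a key for a pseudorandom function. It encrypts whatever it
writes in counter mode, with a fresh public counter each time, and it derives
its hash values from the same function on separate inputs. We neglect the
exponentially small bias that comes from reducing an output to a given range.

\subsection{The Primary Structure}
\label{sec:primary}

The updates to key $k$ since its last search form the \emph{live queue} of $k$.
A search \emph{retires} that queue and starts an empty one. Each update becomes
an \emph{entry} of $O(1)$ words, which records the key, the serial number of the
queue, the position within the queue, the type of the update, and the value.
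For every key the client keeps a header with these fields:
\begin{itemize}
\item the serial number and length of the live queue;
\item how many of its entries are \emph{committed} to the server, and the
address of its last committed full chunk (both terms are defined below);
\item the address and length of the key's \emph{retired array}.
\end{itemize}

The retired array of $k$ holds the entries of all its retired queues,
contiguously and individually encrypted. Its capacity is a power of two. When
it would overflow, we copy it to a new array of the least sufficient capacity,
allocated immediately after the previously allocated array. Arrays of different
keys may share a block. Their capacities, including those of abandoned arrays,
sum to at most $4N$ entries. Only searches touch them, and their addresses
depend only on lengths that searches have already revealed.

\subsection{An Oblivious Multiqueue}

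\subsubsection{Overview}

We cut each live queue into \emph{chunks} of $B$ consecutive entries. The last
chunk, if it is incomplete, is the \emph{tail}. Each chunk hashes its name,
which consists of its key, its queue's serial number and its own index, to a
subtable and two buckets as in Section~\ref{sec:cuckoo}.

Tails are stored in the table of Section~\ref{sec:cuckoo}, and the client keeps
the stash. The server has two copies of this table, one of which is the
\emph{committed} copy.

A full chunk gets a \emph{slot} of its own, which also holds the address of the
previous chunk of the same queue. Slots are grouped into \emph{sections} of
$12\mu$. Buckets and slots are padded to fixed sizes, and each occupies $O(1)$
blocks.

An \emph{epoch} consists of $M$ consecutive updates. The client collects their
entries in a buffer, called the epoch's \emph{batch}, and then moves the batch
to the server by a \emph{flush}. An \emph{era} consists of $g$ consecutive
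flushes. Each era has $g$ fresh sections, one per subtable. For each of them
the client draws a secret uniform permutation of the slots, which it remembers
until the era ends.

We shall need two counts. The tails contain at most
\begin{equation}\label{eq:tails}
\min\{N,BW\}\le gM=g\mu B
\end{equation}
entries. The chunks that become full during an era take their entries from the
tails present at its start and from its $g$ batches. So there are at most
$2g\mu$ such chunks.

\subsubsection{Full Description}

A flush has three parts.

\paragraph{The Snapshot.}
The client copies its headers. For the rest of the flush it uses this copy, and
it ignores every queue that was already retired when the copy was made. From
the lengths it finds the chunks that the batch makes full, of which there are
at most $W+\mu$. It takes them in a fixed order. Each receives the next unused
slot, in the order of the secret permutation, in the current section of its
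subtable. The client now knows the link that each of these chunks must store.
It aborts if a section runs out of slots.

\paragraph{The Visits.}
For $i=1,\dots,g$, the client does the following.
\begin{enumerate}
\item It reads all buckets of subtable $i$ from the committed copy, and all
slots of the current section of subtable $i$. Areas that have never been
written are treated as empty and are not read.
\item From these buckets, the committed stash and the batch, it gathers the
entries of the chunks that hash to subtable $i$. It discards entries of ignored
queues.
\item It places each newly full chunk in its slot. The other gathered chunks
are tails, and it packs them afresh by a maximum flow. Leftover entries go to a
new stash. It aborts if the new stash exceeds $M$ entries.
\item It writes all buckets of subtable $i$ to the copy that is not committed.
It rewrites all slots of the section in place, keeping the chunks that were
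already there.
\end{enumerate}

\paragraph{The Commit.}
The newly written table and stash become the committed ones, and the batch is
dropped. For each queue of the snapshot that is still live, the client records
the snapshot length as the number of committed entries and updates the address
of the last full chunk.

\subsection{Deamortizing the Flush}

A flush makes $O(g\mu)=O(M)$ transfers of buckets and slots, in an order that
depends only on the number of the flush. We take the snapshot when an epoch
ends, spread the transfers evenly over the $M$ updates of the next epoch, and
commit when that epoch ends, just before the next snapshot. Each update thus
performs $O(1)$ I/Os.

A flush in progress never changes the committed table or stash, and it never
moves a chunk that already has a slot. So the following holds between any two
operations. The committed entries of a live queue lie in its chain of full
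chunks, in the two buckets of its committed tail, or in the committed stash.
Its other entries lie in the batch being flushed or in the batch being
collected.

\section{Combining Cuckoo Hashing and Oblivious Multiqueues}
\label{sec:combine}

The multimap operations are now as follows.
\begin{itemize}
\item insert$(k,v)$ and remove$(k,v)$: Add an entry to the current batch,
increase the length in the header of $k$, and advance the flush.
\item findAll$(k)$: Let $x$ be the number of committed entries in the live
queue of $k$. Read its $\lfloor x/B\rfloor$ full chunks by following their
links. If $B$ does not divide $x$, also read both buckets of its committed
tail, regardless of where the entries lie. Collect the remaining entries from
the stash and the two batches. Read the retired array of $k$, append the live
queue to it, and retire the queue. The entries record their own order, so the
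client can replay them to obtain the answer.
\end{itemize}
A search does not erase anything. The next flush to start will discard the
retired queue's tail.

A search costs $O(1+n_k/B)$ I/Os. The two tables occupy $O(g\mu)$ blocks, and
the sections of all eras occupy $O(g\mu\lceil N/(gM)\rceil)$ blocks. Since
$gM\le2N$, both quantities are $O(N/B)$. The client holds its headers and their
snapshot, two batches, two stashes, the new links, the $g$ permutations, and
the data of one visit. Each of these takes $O(M)$ words.

\begin{theorem}\label{thm:main}
Assume that pseudorandom functions exist, and fix $\delta>0$. There is a private
multimap that uses $O(N/B)$ blocks at the server and
$O(W+\kappa B+B^{1+\delta})$ words, plus one secret key, at the client. Every
update takes $O(1)$ I/Os and every findAll$(k)$ takes $O(1+n_k/B)$ I/Os. The
client aborts with negligible probability, and otherwise all of its answers are
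correct.
\end{theorem}

\begin{proof}
Only privacy and the probability of an abort remain to be shown. Replace the
pseudorandom function by a random function, which changes the outcome of any
efficient experiment negligibly. Call the result Game~1. All ciphertexts are
now fresh random strings, so it suffices to consider addresses and aborts.

Call a flush \emph{bad} if it exhausts a section or produces a stash of more
than $M$ entries. This is determined at its snapshot by the operations so far
and the hash values. Define Game~2 by making two changes to Game~1. First, the
client never aborts. Second, the slot of a chunk is chosen only when a search
reads it, uniformly among the slots of its section that no search has read yet
(or arbitrarily if there are none).

The two games can be coupled to agree until a bad flush starts. Indeed, a flush
touches all slots of a section alike, so the secret permutation affects the
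view only through searches. Each chunk is read by at most one search. Revealing
a random permutation at a new argument gives a uniform value among those not
yet revealed, which is the rule of Game~2.

Game~2 can be simulated. The addresses of an update depend only on the number
of earlier updates. At a search, the times of the earlier operations on the key
determine $x$, the era in which each full chunk was completed, and the accesses
to the retired array. The remaining addresses come from the hash values of the
queue being retired. In Game~2 these values have had no influence on the view
so far and will never be revealed again. The simulator can therefore draw them
when the search occurs.

It remains to bound the probability of a bad flush in Game~2. At any snapshot,
the hash values of the live queues are uniform and independent of the view, and
hence of the lengths that the adversary has chosen. By \eqref{eq:tails} and
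Theorem~\ref{thm:cuckoo}, the stash exceeds $M=\mu B$ entries with probability
at most $e^{1-\mu}$.

For the sections, list the chunks that become full during an era in the order
in which the snapshots take them. When a chunk is taken, its queue is live. Its
subtable is therefore uniform, given the view and the subtables of the chunks
before it. There are at most $2g\mu$ chunks, so the number sent to one section
is dominated by a binomial variable of mean $2\mu$. By \eqref{eq:chernoff}, it
exceeds $12\mu$ with probability at most $2^{-12\mu}$.

There are $O(N)$ flushes and sections, and $\mu\ge\kappa$. So some flush is bad
with probability $O(Ne^{-\kappa})$, which is negligible. This bounds both the
probability of an abort in Game~1 and the distance between the two games.
\end{proof}

\section{The Cost of Locality}
\label{sec:locality}

The chunks of a long queue are scattered, so the multimap above has poor
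locality. We now show that no forward-private multimap can have good locality
and cheap updates together. In this section we count probes to single cells.

\subsection{A Lower Bound}

The server's memory is an array of cells of $b$ bits. A value has $b$ bits, and
so does an address. We take $b$ to be even with $\beta=b/2\ge\log_2N$. Between
operations the client retains $M\ge1$ cells. It also has free access to the
operation count and to a private read-only random string of any length. This
string accounts for keys, coins and random oracles. Computation is free, data
may be encoded in any way, and searches may write.

We make two assumptions, for positive integers $L$ and $R$.
\begin{enumerate}
\item After any sequence of at most $N$ insertions, findAll$(k)$
\emph{succeeds} with probability at least $9/10$. This means that it answers
correctly and probes only cells in $L$ intervals of total length at most
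$Rn_k$.
\item Take two sequences of $N$ insertions that differ only in their keys. No
efficient observer distinguishes them with advantage greater than $1/5$, when
it sees the address of each probe, whether the probe is a read or a write, and
which operation made it.
\end{enumerate}
The second assumption is implied by forward privacy. It does not restrict what
a search may reveal.

\begin{theorem}\label{thm:lower}
Let $q=4000L^2R$ and $h=\lfloor\log_q\min\{W,\,N/(50M)\}\rfloor$. Under the two
assumptions, there is a sequence of $N$ insertions that makes at least
$hN/1000$ probes in expectation.
\end{theorem}

\begin{proof}
We may assume $h\ge1$. The value of the $i$th insertion will always consist of
$i-1$, written in $\beta$ bits, followed by $\beta$ fresh random bits. In the
\emph{reference sequence}, every insertion has key $W$. We show that the bound
holds for this sequence on average over its values.

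\paragraph{Two charges.}
Let $m=50M$. For $0\le\ell\le h$, cut the insertions into consecutive intervals
of length $mq^\ell$, and drop an incomplete last interval. These are the
\emph{nodes} of level $\ell$. A node $u$ of level $\ell\ge1$ has $q$ children,
and $|u|$ denotes its length. The nodes of each level cover at least $N/2$
insertions.

Cut the server's memory into \emph{windows} of $\Lambda=Rqm$ consecutive cells,
and let $T=qm/(100L)$. A window is \emph{heavy} for a node if at least $T$
distinct cells of the window are written during that node. For a node $u$ of
level at least $1$, we define two kinds of probes.
\begin{itemize}
\item A probe during $u$ is \emph{crossing} for $u$ if the latest earlier write
to the same cell occurred in an earlier child of $u$.
\item A write during a child $c$ of $u$ is \emph{slow} for $u$ if its window is
heavy for $u$ but not for $c$.
\end{itemize}
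Let $X_u$ be the number of crossing probes plus the number of slow writes. A
probe is crossing for at most one node, namely the lowest node that contains
both it and the earlier write. A write is slow for at most one node, because a
window that is heavy for a node is heavy for all of its ancestors. Hence
\begin{equation}\label{eq:charge}
\sum_uX_u\le2\cdot(\text{total number of probes}).
\end{equation}

\paragraph{A hard sequence for one node.}
Fix a node $u$ of level $\ell\ge1$. Let $r=q^{\ell-1}<W$, and let $a=rm$ be the
length of a child. Change the keys of the reference sequence inside $u$, so that
each of the keys $1,\dots,r$ receives $m$ insertions in each child. We claim
that, for this sequence,
\begin{equation}\label{eq:claim}
\pi:=\Pr\big[X_u\ge qa/50\big]\ge 2/5 .
\end{equation}

Stop at the end of $u$, and consider a search for each key $1,\dots,r$, each
one started from this same state. Each key has $qm$ values. A successful search
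therefore probes $L$ intervals of length at most $\Lambda$, and so touches at
most $2L$ windows.

Say that a cell \emph{belongs} to the child $c$ if its last write before the end
of $u$ occurred in $c$. Say that $c$ \emph{dominates} a window if at least $T/2$
cells of the window belong to $c$. A key is \emph{excused} for $c$ if its search
fails or touches a window that $c$ dominates. Let $E_c$ be the number of such
keys. At most $2\Lambda/T=200LR$ children dominate any one window. So a key
whose search succeeds is excused for at most $400L^2R=q/10$ children. The
expected number of failed searches is at most $r/10$. Thus
\begin{equation}\label{eq:excused}
\E\sum_cE_c\le qr/5 .
\end{equation}

Let $Z_c$ consist of the following cells:
\begin{itemize}
\item the cells that are written in $c$ and then read in a later child of $u$,
with no write in between;
\item the cells that belong to $c$ and are probed by the search for some key
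that is not excused for $c$.
\end{itemize}
Let $y_c$ count the crossing probes whose earlier write is in $c$, and let $s_c$
count the slow writes in $c$. There are at most $y_c$ cells of the first kind.
We count those of the second kind according to their windows, none of which is
dominated by $c$.
\begin{enumerate}
\item \emph{Windows that are heavy for $c$.} At least $T$ cells of such a window
were written in $c$, and fewer than $T/2$ of them belong to $c$. So more of them
were overwritten in later children than belong to $c$. The first overwrite of
each is counted by $y_c$. These windows contribute at most $y_c$ cells in all.
\item \emph{Windows that are heavy for $u$ but not for $c$.} Every cell here
that belongs to $c$ received a slow write in $c$. These windows contribute at
most $s_c$ cells.
\item \emph{Windows that are not heavy for $u$.} Fewer than $T$ cells of such a
window belong to any of the children, and the successful searches touch at most
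$2Lr$ windows. Summed over all children, these windows contribute at most
$2LrT=qa/50$ cells.
\end{enumerate}
Since $X_u=\sum_c(y_c+s_c)$, we obtain
\begin{equation}\label{eq:cells}
\sum_c|Z_c|\le2X_u+qa/50 .
\end{equation}

\paragraph{The encoding.}
For each child $c$, we encode the $a\beta$ random bits inserted during $c$. The
decoder knows the client's random string and all values inserted outside $c$.
The first bit of the message says whether $X_u\ge qa/50$. If so, the $a\beta$
bits follow verbatim. Otherwise the message contains
\begin{itemize}
\item the client's memory at the end of $c$, in $Mb$ bits;
\item the address of each cell of $Z_c$ and its contents at the end of $c$, in
$2b+1\le5\beta$ bits per cell including a continuation bit, and one bit to end
the list;
\item $r$ bits that mark the keys excused for $c$, followed by the $m\beta$
random bits that each of these keys received during $c$.
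\end{itemize}

In the second case the decoder runs the insertions before $c$, skips $c$,
installs the client's memory, and writes the listed contents into the cells of
$Z_c$. It then runs the later children of $u$. From the resulting state it runs
the search for each key that is not excused. The only cells that may hold wrong
contents are those outside $Z_c$ that were written in $c$ and have not been
rewritten since. By the definition of $Z_c$, these operations never read such a
cell. So the simulation is exact and the searches return correct answers. The
first $\beta$ bits of each value identify its insertion, so the decoder recovers
all the missing bits.

The code is prefix-free, so each message has expected length at least $a\beta$.
Its fixed part has at most $2+Mb+r\le(4M+r)\beta\le a\beta/10$ bits, because
$M$ and $r$ are both at most $a/50$. Sum over the $q$ children, and apply
\eqref{eq:excused} and \eqref{eq:cells}. This gives
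\[
qa\beta\ \le\ \frac{qa\beta}{10}+\pi\,qa\beta
+5\beta\cdot\frac{3qa}{50}+m\beta\cdot\frac{qr}{5}
\ =\ \Big(\pi+\frac35\Big)qa\beta ,
\]
which proves \eqref{eq:claim}.

\paragraph{Summing over the nodes.}
An observer of the insertions can compute $X_u$ efficiently. The hard sequence
for $u$ differs from the reference sequence only in its keys. By the second
assumption and \eqref{eq:claim}, the reference sequence has $X_u\ge|u|/50$ with
probability at least $1/5$. Hence it has $\E[X_u]\ge|u|/250$, and this holds for
every node of levels $1,\dots,h$. These expectations sum to at least $hN/500$,
and \eqref{eq:charge} completes the proof.
\end{proof}

\subsection{A Matching Construction}

For the upper bound we apply the logarithmic method~\cite{bs} to the one-choice
allocation of Asharov {\it et al.}~\cite{anss}. Mondal {\it et al.}~\cite{mondal}
use the same two ingredients. What we need in addition is a merge of any
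fan-in that costs $O(1)$ probes per entry. We get it by giving each queue a
single random offset for all levels.

Keep the queues, entries and retired arrays of Section~\ref{sec:primary}. Fix a
fan-in $f\ge2$ and a multiple $M$ of $\kappa$ with $W+f\kappa\le M\le N$. Let
$H=\lfloor\log_f(N/M)\rfloor$. For $0\le\ell\le H$, a \emph{run} of level $\ell$
covers $Mf^\ell$ consecutive updates. It is an array of $m_\ell=Mf^\ell/\kappa$
padded buckets, each with room for $7\kappa$ entries. Each queue hashes to a
uniform offset $o$ modulo $m_H$. In a run of level $\ell$, the $i$th entry of
the queue lies in bucket $(o+i)\bmod m_\ell$. The operations are as follows.
\begin{itemize}
\item Updates: Buffer the entry. After every $M$ updates, write the buffer as a
run of level $0$. Whenever level $\ell$ has $f$ runs, merge them into one run of
level $\ell+1$. To do so, for each $j<m_\ell$, read bucket $j$ of all $f$ runs
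and write buckets $j,j+m_\ell,\dots,j+(f-1)m_\ell$ of the new run. These are the
only possible destinations, since $m_{\ell+1}=fm_\ell$. Omit the entries of
retired queues whenever a run is written, and abort if a bucket overflows.
\item findAll$(k)$: If the live queue has length $x$ and offset $o$, read
buckets $o+1,\dots,o+x$ of every run, cyclically and each at most once. Collect
any entries in the buffer. Then use the retired array and retire the queue as in
Section~\ref{sec:combine}.
\end{itemize}

\begin{theorem}\label{thm:upper}
Assume that pseudorandom functions exist. There is a private multimap with
$O(N)$ cells at the server and $O(M)$ cells, plus one secret key, at the client.
It makes $O(H+1)$ amortized probes per update, has locality $O(f(H+1))$ and read
efficiency $O(\kappa f(H+1))$, and aborts with negligible probability.
\end{theorem}

\begin{proof}
Writing a run costs $O(1)$ probes per update that it covers, and each update is
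covered once per level. Level $\ell$ needs room for at most
$\min\{f,N/(Mf^\ell)\}$ runs at a time, which is $O(N)$ cells over all levels. A
search reads at most two intervals, of total length $O(\kappa n_k)$, from each
of at most $f(H+1)$ runs. It also touches $O(1)$ intervals of total length
$O(n_k)$ in the retired arrays.

For privacy, pass to a random function and suppress aborts, as in the proof of
Theorem~\ref{thm:main}. The addresses of an update depend only on the number of
earlier updates. Those of a search depend on the permitted leakage and on one
offset, which is revealed only this once. So this game can be simulated, and in
it the offsets of live queues are independent of the view.

Consider a bucket of a run of level $\ell$ at the time that the run is written.
A live queue with $y$ entries in the run has them at consecutive positions. It
therefore contributes $\lfloor y/m_\ell\rfloor$ entries to the bucket, plus an
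independent $0$-$1$ variable of mean at most $y/m_\ell$. The numbers $y/m_\ell$
sum to at most $\kappa$. By \eqref{eq:chernoff}, the bucket overflows with
probability at most $2^{-6\kappa}$. Only $O(N(H+1))$ buckets are ever written,
so suppressing aborts changes the game negligibly.
\end{proof}

If $f\ge\kappa+\log_2N$, then $f\le LR=O(f^5)$ for these bounds on $L$ and $R$.
The update cost is then $O(1+\log(N/M)/\log(LR))$. When $N/M\le W^{O(1)}$, this
matches Theorem~\ref{thm:lower} up to a constant factor. In particular, suppose
that $W$ and $N/M$ are $N^{\Omega(1)}$ and that $\kappa$ is polylogarithmic in
$N$. For any sufficiently large polylogarithmic limits on locality and read
efficiency, the optimal amortized update cost is $\Theta(\log N/\log\log N)$.

\section{Conclusion}

Bost's conjecture has different answers under the two standard measures of I/O.
Cuckoo subtables that are rebuilt at the client, together with a multiqueue that
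is flushed on a fixed schedule, give a forward-private multimap with constant
page efficiency, constant update I/O and linear space. Constant locality and
read efficiency, by contrast, force a logarithmic number of probes per update.

We leave three questions open. We do not know whether the $B^{1+\delta}$ term in
the client's memory can be removed. Our search follows a chain of links, so its
I/Os are sequential, and we have not tried to minimize round trips. Finally, wedo not know whether Theorem~\ref{thm:lower} is tight when $L$ and $R$ are
constants, where the true update cost may be higher still.

\end{document}
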